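\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dimv}{\underline{\dim}}
\newcommand{\defined}[1]{\textbf{#1}}
\newcommand{\proofstep}[1]{\par\addvspace{\medskipamount}\textit{#1.}\enspace\ignorespaces}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the amenability dichotomy for path algebras}
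\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eckert proved that the path algebra of an acyclic extended Dynkin quiver is of
amenable representation type, and that the path algebra of a wild acyclic quiver
over a finite field is not. We give short proofs of both statements, valid over
every field. The first treats all extended Dynkin diagrams at once, by repeatedly
splitting off one fixed module of defect~$-1$. The second is a count of parameters.
\end{abstract}

\maketitle

\section{Introduction}

Amenable representation type was introduced by Elek \cite{Ele17}. We use it in the
form given in \cite{Eck18}. All modules are finite dimensional over a field~$k$,
and $\dim$ means $\dim_k$.

\begin{definition}\label{def:amenable}
A class of modules over a finite dimensional $k$-algebra $A$ is
\defined{hyperfinite} if for each $\eps>0$ there is a number $L_\eps$ such that
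every module $M$ in the class has a submodule $P$ for which
\[ \dim M/P\leq \eps\dim M \]
and $P$ is a direct sum of modules of dimension at most $L_\eps$. If the class of
all $A$-modules is hyperfinite, then $A$ is of
\defined{amenable representation type}.
\end{definition}

Elek showed that string algebras are amenable and that wild Kronecker algebras are
not, and he suggested that amenability reflects the division into tame and wild
algebras. For path algebras this was confirmed by Eckert \cite{Eck18}, who proved
the following theorem, with $k$ finite in part~(2). Here a quiver
$Q=(Q_0,Q_1)$ is \defined{wild} if its Tits form
\[ q(x)=\sum_{i\in Q_0}x_i^2-\sum_{(\alpha\colon i\to j)\in Q_1}x_ix_j \]
is indefinite.

\begin{maintheorem}
Let $k$ be any field and $Q$ a finite acyclic quiver.
\begin{enumerate}
\item If $Q$ is of type $\widetilde A_n$, $\widetilde D_n$, $\widetilde E_6$,
$\widetilde E_7$ or $\widetilde E_8$, then $kQ$ is of amenable representation type.
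\item If $Q$ is wild, then $kQ$ is not of amenable representation type.
\end{enumerate}
\end{maintheorem}

In \cite{Eck18}, part~(1) is derived from the normal forms of Kronecker modules by
an induction through perpendicular categories, run separately for the types
$\widetilde A$, $\widetilde D$ and $\widetilde E$. That proof is adapted to all tame
hereditary algebras in \cite{Eck20b}. Part~(2) is reduced in \cite{Eck18}, again
through perpendicular categories, to Elek's theorem on wild Kronecker algebras
\cite[Theorem~6]{Ele17}. Another approach to non-amenability, which also covers
infinite fields, uses dimension expanders \cite{Eck20a}.

The proof given here needs no normal forms, perpendicular categories, expanders or
distinction between diagrams, and it quotes no result on amenability. For~(1) we
find a large preprojective module $X$ of defect $-1$ which lies, with bounded
codimension, in a preinjective module~$Y$. Whenever $X$ maps non-trivially to a
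preprojective module $M$, the inclusion $X\subseteq Y$ extends to $M$, and the kernel
of the extension is a complement to $X$ up to bounded codimension. For~(2) we observe
that the representations with a submodule as in Definition~\ref{def:amenable} depend
on too few parameters.

Several ingredients come from earlier work. The descent on the defect in
Lemma~\ref{lem:preinjective} is a variant of one in \cite{Eck18}. The submodule $X$
in Lemma~\ref{lem:regular} is constructed as in \cite[Section~3]{Eck20b}. The closest
precedent for Proposition~\ref{prop:split} is \cite[Section~3.1]{Eck20b}, where, for
algebras with two simple modules, pieces are split off preprojective modules of defect
$-1$ by means of specially constructed regular quotients. The behaviour of maps from
a module of defect $-1$ is classical, see \cite{Rin79,AHK26}. Our contribution to the
tame case is the preinjective overmodule $Y$, which makes the splitting work for
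every preprojective module over every extended Dynkin quiver. The count in the wild
case combines Tits' dimension argument (see \cite{BGP73}) with the kind of count by
which Valiant \cite{Val77} showed that most matrices are not a sum of a sparse matrix
and one of small rank.

Section~\ref{sec:lemmas} recalls the standard facts on extended Dynkin quivers and
draws three consequences. Part~(1) is proved in Section~\ref{sec:tame}, and part~(2),
independently, in Section~\ref{sec:wild}.

\section{Modules over extended Dynkin quivers}\label{sec:lemmas}

In this section and the next, $Q$ is an acyclic extended Dynkin quiver, and
$a=\dim kQ$. We identify $kQ$-modules with representations of~$Q$. The
\defined{Euler form} is the bilinear form on $\Z^{Q_0}$ with
\[ \langle\dimv M,\dimv N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N), \]
and $q(x)=\langle x,x\rangle$. We use the following classical facts, which hold over
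every field; see \cite{DR76} and \cite{Rin79}.

\begin{enumerate}
\item[(F1)] The form $q$ is positive semidefinite on $\R^{Q_0}$. Its radical is
spanned by a vector $h$ with positive integer entries, such that $h_e=1$ for some
vertex~$e$. In particular $\langle x,h\rangle=-\langle h,x\rangle$ for all~$x$. An
indecomposable module $M$ is \defined{preprojective}, \defined{regular} or
\defined{preinjective} according as its \defined{defect}
$\del M=\langle h,\dimv M\rangle$ is negative, zero or positive. If it is not
regular, then $q(\dimv M)=1$.

\item[(F2)] Order the three classes as just listed. If $M$ and $N$ are indecomposable
and the class of $M$ strictly precedes that of $N$, then
$\Hom(N,M)=0=\Ext^1(M,N)$.
\end{enumerate}

An arbitrary module, possibly zero, is given one of these three names if all its
indecomposable summands have it.

\begin{enumerate}
\item[(F3)] The regular modules form an exact abelian subcategory. The regular
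submodules of an indecomposable regular module form a chain, whose smallest non-zero
member is called the \defined{regular socle}. Each simple regular module is the
regular socle of indecomposable regular modules of every regular length. The
dimension vectors of the finitely many simple regular modules in a tube add up to a
positive multiple of~$h$; in particular some simple regular module is non-zero at~$e$.
\end{enumerate}

The defect is additive on exact sequences. By (F2), submodules of preprojective
modules are preprojective and quotients of preinjective modules are preinjective.
The indecomposable injective module $I(i)$ at a vertex $i$ has defect $h_i$, so
injective modules are preinjective. Also $\dim I(i)\leq a$, so the injective envelope
of a module $W$ has dimension at most $a\dim W$.

As $q$ is positive definite on the hyperplane $x_e=0$, the set
\[ \Delta=\{r\in\Z^{Q_0}\colon r_e=0,\ q(r)=1\} \]
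is finite. By (F1), each non-regular indecomposable module $M$ satisfies
\begin{equation}\label{eq:roots}
\dimv M=mh+r\qquad\text{with } m=\dim M_e \text{ and } r\in\Delta .
\end{equation}
Then $\del M=\langle h,r\rangle$. We can therefore fix a constant $c\geq a+a^2$ such
that $\del M\leq c$ for all indecomposable~$M$.

\begin{lemma}\label{lem:preinjective}
A preinjective module $Z$ has a submodule of codimension at most $\del Z$ without
non-zero preinjective summands.
\end{lemma}

\begin{proof}
We use induction on $\del Z$, the case $Z=0$ being trivial. If $Z\neq0$, take a
submodule of codimension one and write it as $N\oplus Z'$, where $Z'$ is preinjective
and $N$ has no non-zero preinjective summand. The quotient $Z/Z'$ is non-zero and
preinjective, so $\del Z'\leq\del Z-1$. If $U\subseteq Z'$ is the submodule given by
induction, then $N\oplus U$ is as required.
\end{proof}

\begin{lemma}\label{lem:regular}
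Let $R$ be an indecomposable regular module whose regular socle $S$ is non-zero at the
vertex~$i$. Then there are modules $X\subseteq R\subseteq Y$, with $X$ preprojective
and $Y$ preinjective, such that $R/X$ embeds in $I(i)$ and $\dim Y/R\leq a^2$. In
particular $\dim Y/X\leq c$.
\end{lemma}

\begin{proof}
Since $S_i\neq0$, there is a non-zero map $S\to I(i)$. Extend it to $R$ and let $X$ be
the kernel of the extension. An indecomposable summand of $X$ is not preinjective,
by~(F2). Nor is it regular, since it would then contain~$S$. So $X$ is preprojective.

Dually, let $W\subseteq R$ be generated by one element outside the largest proper
regular submodule of~$R$. Then $\dim W\leq a$. An indecomposable summand $Z$ of $R/W$
is not preprojective, by~(F2). Nor is it regular, since the kernel of $R\to Z$ would
then be a proper regular submodule containing~$W$. So $R/W$ is preinjective. Extend
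the inclusion of $W$ into its injective envelope $E$ to a map $R\to E$. Together with
the projection onto $R/W$, this embeds $R$ in the preinjective module
$Y=R/W\oplus E$, and $\dim Y/R=\dim E-\dim W\leq a^2$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $\del X=-1$, then the indecomposable preprojective modules $M$ with
$\Hom(X,M)=0$ have bounded dimension.
\end{lemma}

\begin{proof}
Write $\dimv M=mh+r$ as in \eqref{eq:roots}. Since
$\langle\dimv X,h\rangle=-\del X=1$, we have
\[ 0\geq\langle\dimv X,\dimv M\rangle=m+\langle\dimv X,r\rangle . \]
As $r$ lies in the finite set $\Delta$, this bounds $m$, and hence $\dim M$.
\end{proof}

\section{Amenability in the tame case}\label{sec:tame}

The following splitting property is the main step.

\begin{proposition}\label{prop:split}
Let $X\subseteq Y$, where $X$ is preprojective of defect $-1$ and $Y$ is preinjective.
Then each preprojective module $M$ with $\Hom(X,M)\neq0$ has a submodule of the form
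$X\oplus K$ whose codimension is at most $\dim Y/X$.
\end{proposition}

\begin{proof}
Let $f\colon X\to M$ be non-zero. Its image is non-zero and preprojective, so
$\del(\ker f)=-1-\del(\im f)\geq0$. As $\ker f$ is preprojective, it vanishes, and we
regard $X$ as a submodule of~$M$.

Any module $N$ with $X\subseteq N\subseteq M$ is non-zero and preprojective, so
$\del(N/X)=\del N+1\leq0$. Thus $M/X$ has no non-zero preinjective summand, and
$\Ext^1(M/X,Y)=0$ by~(F2). The inclusion $X\subseteq Y$ therefore extends to a map
$g\colon M\to Y$. With $K=\ker g$ we have $g^{-1}(X)=X\oplus K$, and so
$M/(X\oplus K)$ embeds in $Y/X$.
\end{proof}

\begin{theorem}\label{thm:tame}
For every field $k$ and every acyclic extended Dynkin quiver $Q$, the algebra $kQ$ is
of amenable representation type.
\end{theorem}

\begin{proof}
Let $\eps>0$ and put $\eta=\eps/3$.

\proofstep{Choice of $X$, $Y$ and $L$}
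By (F3) there is an indecomposable regular module $R$ with $\dim R\geq a+c/\eta$ whose
regular socle is non-zero at~$e$. Lemma~\ref{lem:regular} with $i=e$ gives
$X\subseteq R\subseteq Y$ with $\dim Y/X\leq c$, and an exact sequence
\[ 0\to X\to R\to I(e)\to C\to 0 . \]
Hence $\dim X\geq c/\eta$. The module $C$ is preinjective and $\del I(e)=1$, so
$\del X=-1+\del C\geq-1$. Since $X$ is non-zero and preprojective, $\del X=-1$. Choose
$L\geq\dim X$ which is also a bound as in Lemma~\ref{lem:bounded}. Note that
$c\leq\eta\dim X\leq\eta L$.

Now let $M$ be any module. We shrink it three times, losing at most $\eta\dim M$
dimensions each time.

\proofstep{Preinjective summands}
Decompose $M$ into indecomposables, and replace each preinjective summand $Z$ with
$\dim Z>L$ by the submodule from Lemma~\ref{lem:preinjective}. The loss in $Z$ is at
most $c\leq\eta\dim Z$. We obtain $M'\subseteq M$ of codimension at most $\eta\dim M$,
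all of whose indecomposable preinjective summands have dimension at most~$L$.

\proofstep{Regular summands}
In the same way, replace each indecomposable regular summand of $M'$ of dimension
greater than $L$ by a preprojective submodule of codimension at most $c$, using
Lemma~\ref{lem:regular}. We obtain $B\oplus M''\subseteq M'$ of codimension at most
$\eta\dim M$, where $B$ is a direct sum of modules of dimension at most $L$ and $M''$
is preprojective.

\proofstep{Preprojective summands}
Apply Proposition~\ref{prop:split} to $M''$, then to the resulting preprojective
module $K$, and so on for as long as possible. After some number $t\geq0$ of steps we
reach a submodule $X^t\oplus K\subseteq M''$ with $\Hom(X,K)=0$. Its codimension is at
most
\[ tc\leq\eta\,t\dim X\leq\eta\dim M , \]
and the indecomposable summands of $K$ have dimension at most $L$ by the choice of~$L$.

\medskip
Thus $P=B\oplus X^t\oplus K$ is a submodule of $M$ of codimension at most
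$\eps\dim M$, and it is a direct sum of modules of dimension at most~$L$.
\end{proof}

\begin{remark}
The proof gives $L_\eps=O(1/\eps)$ as $\eps\to0$, with a constant depending only
on~$Q$. Indeed, keep the regular socle of $R$ fixed and take the least admissible
regular length. Then $\dim X\leq\dim R=c/\eta+O(1)$, and the bound found in
Lemma~\ref{lem:bounded} is linear in $\dim X$.
\end{remark}

\section{Non-amenability in the wild case}\label{sec:wild}

\begin{theorem}\label{thm:wild}
For every field $k$ and every wild acyclic quiver $Q$, the algebra $kQ$ is not of
amenable representation type.
\end{theorem}

\begin{proof}
Choose $d\in\Z^{Q_0}$ with $q(d)<0$. Replacing the entries of $d$ by their absolute
values does not increase $q(d)$, so we may assume that all $d_i\geq0$. Put
\[ s=\sum_{i\in Q_0}d_i\qquad\text{and}\qquad \eps=\frac1{2|Q_1|s^2}, \]
and suppose that a positive integer $L=L_\eps$ as in Definition~\ref{def:amenable}
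exists.

Let $n\geq1$ and $N=ns$. The representations on the spaces $k^{nd_i}$ form the vector
space
\[ V=\bigoplus_{\alpha\colon i\to j}\Hom_k(k^{nd_i},k^{nd_j}), \]
on which $G=\prod_i\GL_{nd_i}(k)$ acts by change of basis. Writing
$\dim G=\sum_i(nd_i)^2$, we have
\begin{equation}\label{eq:tits}
\dim V-\dim G=-q(nd)\geq n^2 .
\end{equation}

Let $w\in Q_0^N$ be a word in which each vertex $i$ occurs $nd_i$ times. Number the
standard basis vectors of $\bigoplus_ik^{nd_i}$ as $b_1,\dots,b_N$, in such a way that
$b_u\in k^{nd_i}$ when $w_u=i$. Put $p=\lceil(1-\eps)N\rceil$. Let $V_w\subseteq V$ be
the subspace of those representations in which, for all $u\leq p$, each arrow starting
at $w_u$ maps $b_u$ into the span of the $b_v$ with $|u-v|<L$. For a given arrow, the
image of $b_u$ has at most $2L$ free coordinates if $u\leq p$, and at most $N$ for each
of the remaining $N-p\leq\eps N$ indices. Hence
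\[ \dim V_w\leq|Q_1|(2LN+\eps N^2)=2L|Q_1|sn+\tfrac12n^2 . \]
Combining this with \eqref{eq:tits} gives
\begin{equation}\label{eq:gap}
\dim V-(\dim G+\dim V_w)\geq\gamma(n):=\tfrac12n^2-2L|Q_1|sn .
\end{equation}

By assumption, each $M\in V$ has a submodule $P_1\oplus\dots\oplus P_t$ of dimension at
least $p$ with all $\dim P_l\leq L$. List a basis of $P_1$, then one of $P_2$, and so
on, and complete the list to a basis of $M$, always choosing vectors that lie at a
single vertex. Let $w$ record these vertices. As each $P_l$ is stable under the arrows
and occupies at most $L$ consecutive places in the list, the matrices of $M$ in this
basis define a point of~$V_w$. Therefore
\begin{equation}\label{eq:cover}
V=\bigcup_wG\cdot V_w ,
\end{equation}
a union of at most $|Q_0|^{sn}$ sets. We show that this is impossible for large~$n$.

\proofstep{Finite fields}
Here $|G|\leq|k|^{\dim G}$, so $|G\cdot V_w|\leq|k|^{-\gamma(n)}|V|$ by \eqref{eq:gap}.
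Now \eqref{eq:cover} yields $|k|^{\gamma(n)}\leq|Q_0|^{sn}$, which fails for large $n$
because $\gamma$ grows quadratically.

\proofstep{Infinite fields}
Take $n$ with $\gamma(n)>0$. The coordinates of $g\cdot x$, for $g\in G$ and
$x\in V_w$, are rational functions of the coordinates of $g$ and~$x$. By
\eqref{eq:gap} there are more functions than variables, so the functions are
algebraically dependent over~$k$. Thus some non-zero polynomial on $V$ vanishes on
$G\cdot V_w$. By \eqref{eq:cover}, the product of these finitely many polynomials
vanishes on all of $V$, which cannot happen over an infinite field.
\end{proof}

Theorems~\ref{thm:tame} and~\ref{thm:wild} together are the Main Theorem.

\begin{thebibliography}{Eck20b}

\bibitem[AHK26]{AHK26}
L.~Angeleri H\"ugel, A.~Hubery and H.~Krause,
\emph{From finite to infinite length modules over tame hereditary algebras},
arXiv:2604.27528.

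\bibitem[BGP73]{BGP73}
I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev,
\emph{Coxeter functors and Gabriel's theorem},
Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem[DR76]{DR76}
V.~Dlab and C.~M. Ringel,
\emph{Indecomposable representations of graphs and algebras},
Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem[Eck18]{Eck18}
S.~Eckert,
\emph{Tame hereditary path algebras and amenability},
arXiv:1808.02092; Bull. Lond. Math. Soc. (2023), doi:10.1112/blms.12822.

\bibitem[Eck20a]{Eck20a}
S.~Eckert,
\emph{Wild Kronecker quivers and amenability},
arXiv:2011.02040.

\bibitem[Eck20b]{Eck20b}
S.~Eckert,
\emph{Tame (hereditary) algebras of amenable representation type},
arXiv:2012.08461.

\bibitem[Ele17]{Ele17}
G.~Elek,
\emph{Infinite dimensional representations of finite dimensional algebras and
amenability},
Math. Ann. \textbf{369} (2017), 397--439; arXiv:1512.03959.

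\bibitem[Rin79]{Rin79}
C.~M. Ringel,
\emph{Infinite dimensional representations of finite dimensional hereditary algebras},
Symposia Mathematica XXIII, Academic Press, 1979, 321--412.

\bibitem[Val77]{Val77}
L.~G. Valiant,
\emph{Graph-theoretic arguments in low-level complexity},
Mathematical Foundations of Computer Science 1977, Lecture Notes in Comput. Sci.
\textbf{53}, Springer, 1977, 162--176.

\end{thebibliography}

\end{document}
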